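# Minimum-Depth Construction of Deep Random Quantum Circuits from Their Target States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a population-based algorithm that constructs a circuit for a target state from scratch, and we prove guarantees on its fidelity and depth. The target is the output of a random all-to-all circuit on $n$ qubits over a generic finite gate set. Its depth $d$ may be as large as a fixed small power of $n$, and neither its gates nor their positions are known. We consider two kinds of input. (1) From the state vector, the algorithm finds a circuit with fidelity 1 and minimum depth in $2^{n+O(\sqrt n)}$ operations. (2) From copies of the state, it reaches any fixed fidelity below 1 at the same depth in time $\exp((d\log n)^{O(1)})$. The second bound is quasi-polynomial at every polylogarithmic depth, far beyond the depth at which light-cone methods stop applying.

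## 1 Introduction

Noise limits the number of layers a quantum computer can execute, so a target state should be prepared by the shallowest circuit available. Sünkel et al. [1] search for such circuits with a hybrid evolutionary algorithm (EA). Their targets are outputs of random circuits on 4 and 6 qubits. Starting from scratch, the hybrid EA reaches fidelities between 0.77 and 0.98. It carries no guarantee on fidelity, depth or running time.

Algorithms with guarantees exist for shallow targets, where some qubits lie outside the light cones of others. In a random all-to-all circuit this structure disappears after $O(\log n)$ layers. Exhaustive search still applies, but takes time $2^{\Theta(nd\log n)}$.

In this paper, we show that light cones are not needed. Two-qubit correlations decay exponentially with depth, but the strongest ones still form a sparse graph, which identifies all but a few gates of the last layer. A mutation step supplies the missing gates, and the layer is then undone exactly. This yields (1) an algorithm that constructs the circuit from scratch without ancillas and (2) a proof that the depth it attains is minimal.

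## 2 Background

### 2.1 Quantum Computing

We ignore global phases. The fidelity of pure states is $|\langle\psi|\phi\rangle|$. We write $|\cdot|$ for the Euclidean norm of a vector, matrix or tensor, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm.

A qubit with Bloch vector $r$ has state $(I+r\cdot\sigma)/2$. We identify $x\in\mathbb R^3$ with the traceless operator $x\cdot\sigma/2$, whose trace norm is $|x|$. The $3\times3$ matrix of Pauli covariances of qubits $a,b$ is $\mathrm{Cov}_{ab}$.

Let $W$ be a two-qubit gate. Put $x$ on input $a$ and a state with Bloch vector $r$ on the other input, apply $W$, and take the marginal on output $i$. The result is $M_W^{ia}(r)x$ for a matrix $M^{ia}_W(r)$ that is affine in $r$ and has norm at most 1.

The four matrices $A_W^{ia}=M_W^{ia}(0)$ are the *blocks* of $W$. They form a $6\times6$ submatrix $\mathbf A_W$ of the orthogonal matrix by which $W$ acts on the 15 nontrivial Pauli operators.

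### 2.2 Random Circuits

Let $\mathcal L$ be the group generated by SWAP and the single-qubit Clifford gates on two qubits.

**Definition.** A finite set $\mathcal G=\mathcal{LGL}$ of two-qubit gates is *admissible* if the following hold.

- **(A1)** Every $G\in\mathcal G$ has invertible blocks, $\|\mathbf A_G\|<1$, and $G|00\rangle$ is entangled.
- **(A2)** For $V,G\in\mathcal G$, either $V^\dagger G\in\mathcal L$ or all blocks of $V^\dagger G$ have norm less than 1.
- **(A3)** For uniform $G\in\mathcal G$ and unit vectors $e$, the numbers $\lambda=2\,\mathbb E|A_G^{11}e|^2$ and $\mu=2\max_e\mathbb E|A_G^{11}e|^4$ satisfy $\mu<\lambda^2$.

By $\mathcal L$-invariance, the four blocks have the same law and $\lambda\in(0,1)$ does not depend on $e$. Moreover, in the expansion

$$G^\dagger(\sigma_p\otimes I)G=\alpha\cdot\sigma^{a}+\beta\cdot\sigma^{b}+\nu\cdot(\sigma^{a}\otimes\sigma^{b}),\tag{1}$$

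the product of two distinct coefficients has mean zero. Entries of $\alpha,\beta$ have mean square $\lambda/6$, and entries of $\nu$ have mean square $(1-\lambda)/9$.

Let $n$ be even. A *random layer* applies independent uniform gates from $\mathcal G$ to the pairs of a uniform perfect matching. For independent random layers $U_t$, put $\psi_t=U_t\cdots U_1|0^n\rangle$. The target is $\psi=\psi_d$.

**Lemma 1.** For admissible $\mathcal G$ there is $\gamma\in(0,1/2)$ such that, for all $G,V\in\mathcal G$:

(a) $|M_G^{ia}(r)x|\ge\gamma|x|$.

(b) If $W=V^\dagger G\notin\mathcal L$, then $\|M_W^{ia}(r)\|\le1-\gamma(1-|r|)$.

(c) On a product input with Bloch vectors $r,v$, each output Bloch vector $r'$ of $G$ satisfies $1-|r'|\ge\gamma(1-|r|)$. If $|r|,|v|\le\gamma$, the outputs have $|\mathrm{Cov}|\ge\gamma|r|$.

(d) The state $G|00\rangle$ has $|\mathrm{Cov}|\ge\gamma$ and Bloch vectors of length at most $1-\gamma$.

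*Proof.* Up to single-qubit gates, $G$ equals $K=\exp(\frac i2\sum_p\theta_p\sigma_p\otimes\sigma_p)$ [14]. With $c_p=\cos\theta_p$ and $s_p=\sin\theta_p$,

$$K^\dagger(\sigma_1\otimes I)K=c_2c_3\,\sigma_1\otimes I+s_2s_3\,I\otimes\sigma_1+c_2s_3\,\sigma_2\otimes\sigma_3-s_2c_3\,\sigma_3\otimes\sigma_2,\tag{2}$$

and cyclically. By (A1), all $c_p\ne0$. Setting $y_p=c_px_p$ and $z_p=s_pr_p$ gives $M_K^{11}(r)x=Dy+y\times z$, where $D=c_1c_2c_3\,\mathrm{diag}(c_p^{-2})$ is definite. The inner product with $y$ is therefore nonzero for $x\neq0$. Compactness and SWAP-invariance give (a).

Part (b) follows from $M(r)=|r|M(r/|r|)+(1-|r|)A$ and (A2). Splitting the input state in the same way gives the first claim of (c).

The output covariance is a linear function of $(r,v)$ plus $O(|r|^2+|v|^2)$. By orthogonality, the linear part has squared norm at least $(1-\|\mathbf A_G\|^2)(|r|^2+|v|^2)$. This gives the second claim of (c). Part (d) holds by (A1) and finiteness. ∎

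Generic discretizations of the Haar measure are admissible.

**Lemma 2.** For independent Haar gates $K_1,\dots,K_N$, the set $\bigcup_l\mathcal LK_l\mathcal L$ is admissible with probability tending to 1 as $N\to\infty$.

*Proof.* By (2), the blocks have singular values $|c_pc_q|$ or $|s_ps_q|$, and $\mathbf A_K$ has singular values $|\cos(\theta_p\pm\theta_q)|$, with $p\ne q$. A Haar gate almost surely entangles any fixed product state. Hence (A1) holds almost surely.

For (A2), consider $K_l^\dagger\ell K_{l'}$ with $\ell\in\mathcal L$. If $l\ne l'$, this gate is Haar distributed and the same formulas apply. It remains to treat a Haar conjugate of $\ell\ne I$.

Under $SU(4)/\{\pm1\}\cong SO(6)$, traceless Hermitian operators become $\Lambda^2\mathbb R^6$. Those on the two individual qubits become $\Lambda^2E$ and $\Lambda^2E^\perp$ for a 3-space $E$. Conjugating $\ell$ amounts to fixing its image $g\ne\pm I$ and choosing $E$ uniformly. A block has norm 1 exactly when $gE$ or $gE^\perp$ shares a plane with $E$ or $E^\perp$. These conditions are algebraic, so by symmetry it suffices to find one $E$ with $\dim(gE\cap E^\perp)\le1$ and one with $\dim(gE\cap E)\le1$.

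Write $g$ as a direct sum of three plane rotations. Any $E$ containing one of these planes serves for the first condition. For the second, orient the planes so that two rotations differ. The diagonal $\Pi$ of these two planes has $g\Pi\cap\Pi=0$. Any $E\supset\Pi$ not contained in $\Pi+g\Pi$ then has $\dim(E+gE)\ge5$. Thus (A2) holds almost surely, and the double cosets are disjoint and of equal size.

For a Haar gate, $|Ae|^2$ is the Gram determinant of the projections onto $E$ of two random orthonormal vectors. By Gram–Schmidt, it is a product of independent $\mathrm{Beta}(\frac32,\frac32)$ and $\mathrm{Beta}(1,\frac32)$ variables. Its first two moments are $1/5$ and $1/14$. The law of large numbers gives $\lambda\to2/5$ and $\mu\to1/7<4/25$. ∎

## 3 Related Work

In [1], the authors combine evolutionary search with numerical optimization of rotation angles. General ancilla-free state synthesis has worst-case depth $\Theta(2^n/n)$ [2]. Preparation circuits for shallow lattice states are learned in [3–5].

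The closest results remove gates one layer at a time. In [6], random brickwork circuits over a discretized gate set are learned from queries to the unitary. In [7], the authors treat shallow all-to-all circuits, given queries and the gate layout. In [8], random circuits are learned from copies of the output state, by testing whether undoing a gate separates the light cones of two sites. We take exact layer removal from [6] and the use of correlation tests from [8]. These methods rely on exact light-cone boundaries, which deep all-to-all circuits lack. Hardness of learning random circuits has been proposed as a basis for cryptography [9, 10].

Our analysis uses the Pauli-weight Markov chain of [11, 12] and the correlation errors of mean-field theory [13]. Condition (A3) is a weak-disorder condition of the kind used for polymers on trees [15].

## 4 Approach

We describe the encoding and the individuals first, followed by mutation, selection and the fitness function. We assume that $d$ is known, since one can otherwise try $d=1,2,\dots$ in turn.

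### 4.1 Circuit Encoding

Fix one representative of each coset $G\mathcal L$. A *candidate* $(i,j,V)$ is a representative $V$ placed on a pair of qubits. A *reduced layer* consists of $n/2$ disjoint candidates.

Let $\mathcal H$ be the group generated by qubit permutations and single-qubit Clifford gates. Every layer equals $VH$ for a unique reduced layer $V$ and an $H\in\mathcal H$ that acts within its pairs.

### 4.2 Individual

Generations are numbered $t=d,d-1,\dots,1$. An individual of generation $t$ is a list of reduced layers $(V_d,\dots,V_{t+1})$. Its *residual state* is $V_{t+1}^\dagger\cdots V_d^\dagger\psi$. The first population contains only the empty list.

### 4.3 Mutation

For $t\ge2$, each individual estimates the cost (3) of every candidate to within $\vartheta_t/2$. It *accepts* those with estimate at most $\vartheta_t$ (cf. Table 1).

A *mutation* is a set of at most $B$ disjoint candidates, accepted or not. We complete it by adding all accepted candidates that avoid its qubits. If the result is a reduced layer, appending it gives a child. All mutations are tried, and the children form the next generation.

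### 4.4 Selection

At $t=1$, we compare each two-qubit marginal of the residual state with the finite set $\mathcal G|00\rangle$, to a small constant tolerance. If the agreeing pairs form a perfect matching, the corresponding gates complete the circuit. Otherwise the individual is discarded. We return the completed circuit with the highest fidelity.

### 4.5 Fitness Function

Fidelity is used only in the final selection. Candidates are scored locally. For marginals $\rho$ of the residual state and $k\notin\{i,j\}$, let

$$X_{ij}^{kq}=\mathrm{tr}_k\big[(\rho_{ijk}-\rho_{ij}\otimes\rho_k)\,\sigma_q^{k}\big].$$

Let $\mathcal S$ consist of all $x\otimes\omega$ and $\omega\otimes x$, with $x$ traceless Hermitian and $\omega$ a qubit state. We define

$$\mathrm{cost}(i,j,V)=\max_{k,q}\ \min_{X'\in\mathcal S}\ \|V^\dagger X_{ij}^{kq}V-X'\|_1.\tag{3}$$

A low cost means that, after $V$ is undone, each other qubit is correlated with at most one of its inputs.

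## 5 Analytical Setup

Constants $C$ depend only on $\mathcal G$, and $n$ is large. Put $m=\lceil d\log_2n\rceil$, and write $x\lesssim y$ for $x\le m^Cy$. We assume $d\le n^{c_0}$, with $c_0>0$ so small that each power of $m$ occurring below is at most $n^{1/8}$.

"With high probability" means with probability $1-o(1)$, simultaneously for all $t\le d$. By Markov's inequality and a union bound, any $\lesssim$ bound on the expectations of nonnegative variables indexed by $t$ holds for the variables themselves with high probability.

**Table 1: Parameters.** Each of $1/\delta$, $2^T$, $\lambda^{-T}$, $2^h$ and $1/\tau$ is $\lesssim1$.

| Parameter | Value |
|---|---|
| Small scale $\delta$ | $m^{-4}$ |
| Initial period $T$ | $\lceil3\log_{1/\lambda}(1/\delta)\rceil$ |
| Look-back $h$ | $\lceil3\log_2m\rceil$ |
| Signal level $\tau$ | $(\gamma/2)^{4(T+h)}$ |
| Acceptance threshold $\vartheta_t$ | $\tau^3\lambda^{t/2}$ |
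| Noise threshold $\varepsilon_t$ | $\tau^4\lambda^{t/2}$ |
| Mutation size $B$ | The power of $m$ from Lemma 8 |

We compare $\psi_t$ with a reference product state $\bigotimes_a\pi_a$. It starts as $|0^n\rangle$, undergoes the same layers, and is replaced by the product of its marginals after each layer. Let $r_a$ be the Bloch vector of $\pi_a$, and put $\tilde\sigma^a=\sigma^a-r_a$.

For a set $S$ of qubits, let $\kappa_S$ be the tensor with entries $\langle\psi_t|\bigotimes_{a\in S}\tilde\sigma^a_{p_a}|\psi_t\rangle$. We identify it with an operator as in Section 2.1. The bases $\{I,\tilde\sigma^a_p\}$ and $\{\pi_a,\sigma_p/2\}$ are dual, so the marginals of $\psi_t$ are

$$\rho_S=\sum_{S'\subseteq S}\kappa_{S'}\otimes\pi_{S\setminus S'}.\tag{4}$$

We write $\mathbb E_t$ for expectation over layer $t$ given the earlier layers.

## 6 Results

We state the main result first. Its proof proceeds from the decay of correlations to the identification of one layer, and then to construction and optimization.

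**Theorem.** Let $\mathcal G$ be admissible. There is $c_0>0$ such that, for $1\le d\le n^{c_0}$, the following hold with probability $1-o(1)$.

1. From copies of $\psi$, the algorithm returns an ancilla-free depth-$d$ circuit over $\mathcal G$ with fidelity at least $1-\xi$, in time $\exp((d\log n)^{O(1)})\,\mathrm{poly}(1/\xi)$.
2. From the state vector of $\psi$, it returns such a circuit with fidelity 1, using $2^{n+O(\sqrt n)}$ exact arithmetic operations.
3. No circuit over $\mathcal G$ of depth less than $d$ prepares $\psi$, even if qubits may idle and elements of $\mathcal H$ are free.

### 6.1 Decay of Correlations

Let $R_t$ and $Q_t$ be the averages of $|r_a|^2$ and $|r_a|^4$ at time $t$. Let $\mathcal E_t$ be the event that $|R_u-\mathbb E_uR_u|\le n^{-1/4}\lambda^u$ for all $u\le t$.

Fix $\mu'\in(\mu,\lambda^2)$. For any $\zeta>0$ and $x,y,z\ge0$,

$$(x+y+z)^4\le(1+\zeta)(x^4+y^4)+C_\zeta(x^2y^2+z^4).\tag{5}$$

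**Lemma 3.** On $\mathcal E_t$ we have $\lambda^t/2\le R_t\le C\lambda^t$. With high probability, $\mathcal E_t$ holds and $Q_t\le m\lambda^{2t}$.

*Proof.* Equation (1) gives

$$\lambda R_{t-1}\le\mathbb E_tR_t\le\lambda R_{t-1}+\tfrac{1-\lambda}3R_{t-1}^2.$$

The lower bound follows from $R_0=1$. Since $R_{t-1}\le1$, on $\mathcal E_t$ we first obtain $R_t\le2\lambda_1^t$ with $\lambda_1=(1+2\lambda)/3<1$. Substituting this back gives $R_t\le C\lambda^t$, because $\sum_t\lambda_1^t$ converges.

An output Bloch vector has length at most $|A^{ia}r_a|+|A^{ib}r_b|+|r_a||r_b|$. By (5), $\mathbb E_tQ_t\le\mu'Q_{t-1}+CR_{t-1}^2$. Hence $\mathbb E[Q_t1_{\mathcal E_t}]\le C\lambda^{2t}$.

A pair $a,b$ contributes between $0$ and $2(|r_a|^2+|r_b|^2)$ to $nR_t$. Matching indicators have negative covariance for distinct overlapping pairs and covariance $O(n^{-3})$ for disjoint pairs. The conditional variance of $R_t$ is therefore at most $CQ_{t-1}/n$.

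Chebyshev's inequality gives $\Pr(\mathcal E_{t-1}\setminus\mathcal E_t)\le Cn^{-1/2}$. By Markov's inequality, the bounds on $Q_t$ add failure probability $O(d/m)=o(1)$. ∎

In particular, $R_t\le\delta^2$ on $\mathcal E_t$ for $t\ge T$. The next lemma replaces light cones at large depth.

**Lemma 4.** For $1\le w\le4$ and $t\le d$,

$$\mathbb E\Big[1_{\mathcal E_t}\sum_{|S|=w}|\kappa_S|^2\Big]\lesssim\lambda^tn^{\lfloor w/2\rfloor}.$$

*Proof.* For $w\ge1$, let $u_t(w)$ be the root mean square of $1_{\mathcal E_t}$ times a uniform entry of $\kappa_S$, for a uniform set $S$ of size $w$. Define $u_t(0)=\lambda^{t/2}$. Put

$$w_0=m^2,\qquad\eta=\frac{2^T}{\delta\sqrt n},\qquad\varphi(2k)=\eta^k,\qquad\varphi(2k-1)=\eta^k/\delta.$$

Since $\eta\le\delta^2$, we have $\varphi(w+1)\le\delta\varphi(w)$.

*Early times.* Let $t\le T$ and $w\le w_0$. Expose the joint backward light cone of $S$, one partner at a time. Call a gate a *collision* if both of its outputs lie in this cone. There are at most $w2^T$ exposures, each producing a collision with conditional probability at most $2w2^T/n$.

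If the cone of some $a\in S$ contains no collision, it is a tree disjoint from the other cones. Qubit $a$ then has state $\pi_a$ and is uncorrelated with the rest of $S$, so $\kappa_S=0$. Each collision touches at most two previously untouched cones. Thus $\kappa_S\ne0$ requires $\lceil w/2\rceil$ collisions, and

$$u_t(w)\le2^w(2w^24^T/n)^{\lceil w/2\rceil/2}\le\varphi(w).\tag{6}$$

*Large sets.* The squared Pauli expectations on $j$ qubits sum to at most $2^j$. A uniform string of full weight $j$ therefore has mean square at most $(2/3)^j$. For $t\ge T$ and $w_0<w\le2w_0$, expanding $\tilde\sigma=\sigma-r$ gives

$$u_t(w)\le(\sqrt{2/3}+\sqrt2\,\delta)^w\le0.9^{w_0}.\tag{7}$$

*One step.* Let $t>T$ and $1\le w\le w_0$, and condition on earlier layers satisfying $\mathcal E_{t-1}$. The probability that $k$ gates have both outputs in $S$ is at most $(w^2/n)^k$. Given $k$, the inputs of the gates meeting $S$ are uniform distinct qubits.

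Pull the observable back through layer $t$. By (1), a gate with one output in $S$ contributes

$$\big[\alpha\cdot\tilde\sigma^a+\beta\cdot\tilde\sigma^b+\nu\cdot(\tilde\sigma^a\otimes\tilde\sigma^b)\big]+\nu\cdot(\tilde\sigma^a\otimes r_b)+\nu\cdot(r_a\otimes\tilde\sigma^b).\tag{8}$$

We call the last two terms *corrections*. A gate with both outputs in $S$ contributes terms of the four types $1,\tilde\sigma^a,\tilde\sigma^b,\tilde\sigma^a\otimes\tilde\sigma^b$, with bounded coefficients. Its constant term is a covariance of $G(\pi_a\otimes\pi_b)G^\dagger$ and is $O(|r_a|+|r_b|)$.

Expand the product, keeping the brackets in (8) intact. At most $4^k(2w)^j$ summands have $j$ corrections.

In the mean square of one summand, averaging over the bracketed gates removes all cross terms, by (1). Each bracket then selects one input with probability $\lambda$ and both with probability $1-\lambda$, with uniform Pauli indices. Each correction carries the Bloch vector of a further uniform qubit, whose conditional mean square is at most $2\delta^2$. Cauchy–Schwarz on the remaining indices and Minkowski's inequality give

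$$u_t(w)\le\sum_{k,j}\Big(\frac{Cw_0}{\sqrt n}\Big)^k(Cw_0\delta)^j\max_{0\le l\le2k}\Big(\mathbb E\,u_{t-1}(w-2k+l+J)^2\Big)^{1/2},\tag{9}$$

where $2k+j\le w$ and $J\sim\mathrm{Bin}(w-2k-j,1-\lambda)$. The argument of $u_{t-1}$ is at most $2w$. It is zero only if all gates contribute constants. One constant then supplies a factor $C\sqrt{R_{t-1}}$, which justifies the value assigned to $u_{t-1}(0)$.

*Induction.* We claim that $u_t(w)\le a_t\varphi(w)+b_t$ for $t\ge T$ and $w\le2w_0$, where

$$a_t=(\sqrt\lambda+Cw_0\delta)^{t-T},\qquad b_t=(1+Cw_0\delta)^{t-T}\,0.9^{w_0}.$$

The case $w=0$ is immediate. The cases $t=T$ and $w>w_0$ follow from (6) and (7).

Otherwise, substitute the hypothesis into (9). For $k=j=0$,

$$(\mathbb E\,\varphi(w+J)^2)^{1/2}\le(\lambda^w+\delta^2)^{1/2}\varphi(w)\le(\sqrt\lambda+\delta)\varphi(w).$$

In the other terms, bound $\varphi$ by $\varphi(w-2k)=\eta^{-k}\varphi(w)$. Since $1/(\eta\sqrt n)\le\delta$, these terms sum to at most $Cw_0\delta\,(a_{t-1}\varphi(w)+b_{t-1})$. This proves the claim.

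Finally, $dw_0\delta\le1/m$. Thus $a_t\le C\lambda^{(t-T)/2}$ and $b_t\le\lambda^{d/2}/n$. Together with (6), this gives $u_t(w)^2\lesssim\lambda^tn^{-\lceil w/2\rceil}$ for $w\le4$. Summing over sets and entries proves the lemma. ∎

We also need the correlations to be spread over the qubits. Let $Y_a$ be the $3\times3n$ matrix with blocks $\kappa_{ak}$, taking the block $k=a$ to be zero.

**Lemma 5.** With high probability, $\Gamma_t:=\sum_a|Y_a|^4\lesssim n\lambda^{2t}$.

*Proof.* Let $\bar x$ be the partner of $x$ in layer $t$. Primes refer to time $t$, and unprimed quantities to time $t-1$. For outputs $i,k$ of distinct gates $g,g'$, equation (8) gives

$$\kappa'_{ik}=\sum_{x\in g,\;y\in g'}M^{ix}(r_{\bar x})\,\kappa_{xy}\,M^{ky}(r_{\bar y})^{\mathsf T}+e_{ik}.$$

Here $|e_{ik}|$ is at most $C$ times the sum of $|\kappa_S|$ over $S\subseteq g\cup g'$ with $|S|\ge3$. For the two outputs of one gate $\{a,b\}$, we have $\kappa'_{ab}=O(|r_a|+|r_b|)+e_{ab}$, with $|e_{ab}|\le C(|\kappa_a|+|\kappa_b|+|\kappa_{ab}|)$.

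A set of size $w$ occurs in these errors only if it contains $\lfloor w/2\rfloor$ matched pairs, and then it occurs $O(1)$ times. By Lemma 4, $\sum|e_{ik}|^2\lesssim\lambda^t$ with high probability. Let $\mathcal F_t$ be the event that this bound and the high-probability bounds from Lemmas 3 and 4 hold up to time $t$.

For $t\le T$, the cone of $a$ meets at most $4^T$ other cones, and $\kappa_{ak}=\kappa_a\otimes\kappa_k$ for all remaining $k$. Hence $|Y_a|^2\lesssim1$ on $\mathcal F_t$, which suffices.

For $t>T$, use $\|\mathbf A_G\|\le1$ and $\|M(r)-A\|\le C|r|$ to obtain

$$|Y_i'|\le\sum_{x\in g}\big(|A^{ix}Y_x|+Cz_x+C|r_x|\big)+\Big(\sum_k|e_{ik}|^2\Big)^{1/2},$$

where $z_x^2=\sum_y|\kappa_{xy}|^2(|r_{\bar x}|^2+|r_{\bar y}|^2)$.

On $\mathcal F_{t-1}$ we have $z_x^2\le2|Y_x|^2$ and $\mathbb E_tz_x^2\le4\delta^2|Y_x|^2$, so $\mathbb E_tz_x^4\le8\delta^2|Y_x|^4$. Convexity over the columns gives $\mathbb E_t|A^{ix}Y_x|^4\le\frac\mu2|Y_x|^4$.

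Now apply (5). The cross terms contribute at most $\frac Cn(\sum_x|Y_x|^2)^2\lesssim n\lambda^{2t}$. Therefore

$$\mathbb E[\Gamma_t1_{\mathcal F_t}]\le\mu'\,\mathbb E[\Gamma_{t-1}1_{\mathcal F_{t-1}}]+m^Cn\lambda^{2t}.$$

The claim follows because $\mu'<\lambda^2$. ∎

### 6.2 Identifying a Layer

Consider layer $t$ acting on $\psi_{t-1}$. A nonempty set $S$ of at most four qubits is *heavy* if $|\kappa_S|>\varepsilon_t$. A heavy pair is a *link*. A gate $g$ is *clean* if

- no subset of $g$ is heavy, and
- for every other gate $g'$, at most one link joins $g$ to $g'$, and no subset of $g\cup g'$ of size at least 3 is heavy.

Let $g=\{a,b\}$ be clean and $g'=\{c,c'\}$. If $ac$ is the link between them, (4) gives

$$\rho_{g\cup g'}-\rho_g\otimes\rho_{g'}=\kappa_{ac}\otimes\pi_b\otimes\pi_{c'}+O(\varepsilon_t).\tag{10}$$

If there is no link, the right side is $O(\varepsilon_t)$.

**Lemma 6.** With high probability, each layer has $\lesssim1$ unclean gates.

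*Proof.* Condition on earlier layers satisfying the bounds of Section 6.1. There are $\lesssim n^{\lfloor w/2\rfloor}$ heavy sets of size $w$. The link degrees satisfy $\sum_a\deg(a)^2\le\Gamma_{t-1}/\varepsilon_t^4\lesssim n$.

Any fixed number $k$ of prescribed pairs are all matched with probability $O(n^{-k})$. Each unclean gate involves one of three configurations:

- a heavy set of size $w$ containing $\lfloor w/2\rfloor$ matched pairs;
- a path of two links whose ends are matched;
- two disjoint links joined by two matched pairs.

Each kind has expected count $\lesssim1$ and affects at most two gates. ∎

**Lemma 7.** With high probability, for $t\ge2$, all but $\lesssim1$ qubits $a$ have a *witness* $c(a)$ at time $t-1$ such that

$$|\mathrm{Cov}_{a\,c(a)}|\ge\tau\lambda^{t/2},\qquad1-|r_a|\ge\tau.$$

The witnesses depend only on the first $t-1$ layers, and each qubit is the witness of $\lesssim1$ others.

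*Proof.* If $t-1-h\le T$, put $s=1$ and call every gate of layer 1 a *source*. Otherwise put $s=t-1-h$. A source is then a clean gate of layer $s$ whose inputs both have $|r|\le\gamma$, with $|r|^2\ge\lambda^{s-1}/4$ for at least one of them.

In the latter case, Lemma 3 and the Paley–Zygmund inequality give at least $n/(16m)$ qubits with $|r|^2\ge\lambda^{s-1}/4$. At most $n\delta^2/\gamma^2$ qubits have $|r|>\gamma$. By Lemma 6, at least $n/m^2$ qubits are outputs of sources.

Make the two outputs of each source witnesses of each other. By Lemma 1(c,d) and (4), their covariance is at least $\gamma\lambda^{s/2}/4$, and both have $1-|r|\ge\gamma/2$.

In each later layer, if a clean gate has an input $a$ with a witness, assign $c(a)$ to both outputs. Since $\mathrm{Cov}_{ac}=\kappa_{ac}-\kappa_a\otimes\kappa_c$, the pair $a,c(a)$ is a link. By (10) and Lemma 1(a,c), both lower bounds retain a fraction of at least $\gamma^2/2$. There are at most $T+h$ steps, so they stay above $\tau\lambda^{s/2}$ and $\tau$, and the errors in (10) remain negligible. Each witness is used at most $2^{T+h}$ times.

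A qubit lacks a witness only if its backward cone down to time $s$ contains an unclean gate or reaches no source. The first case affects $\lesssim1$ qubits. The second requires $s>1$. Its cone then contains a collision with probability at most $2\cdot4^h/n$, and otherwise reaches $2^h-1\ge m^3-1$ uniform other qubits. These miss all sources with probability at most $1/n$. The expected number of failures is thus $\lesssim1$. ∎

For a gate $g=\{a,b\}$ of layer $t\ge2$ whose inputs have witnesses, let $g_a,g_b$ be the gates containing $c(a),c(b)$. If $g$ is clean, these three gates are distinct. Call $g$ *good* if all three are clean and no gate other than $g$ is equal or linked to each of $g_a$ and $g_b$.

**Lemma 8.** With high probability, all but $B\lesssim1$ gates of each layer $t\ge2$ are good.

*Proof.* Lemmas 6 and 7 handle all conditions except the last. A violation of it gives a connection between some $x\in g_a$ and $y\in g_b$ of one of three kinds:

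- a link;
- a path of two links;
- two links joined by a matched pair other than $g,g_a,g_b$.

Condition on the earlier layers, and weight each prescribed matched pair by $O(1/n)$. As in Lemma 6, the connections have total weight $\lesssim n$.

Given $x$, either $c(a)=x$, which leaves $\lesssim1$ choices of $a$, or $c(a)$ is matched to $x$, which leaves at most $n$ choices of weight $O(1/n)$. The same holds for $y$ and $b$. Finally, $a$ must be matched to $b$. All prescribed pairs are distinct, so the expected number of violations is $\lesssim1$. ∎

**Lemma 9.** Let $G$ be a good gate of layer $t$ with outputs $i,i'$. In the state $\psi_t$, a candidate $(i,j,V)$ has cost at most $C\tau^4\lambda^{t/2}$ if $j=i'$ and $V\in G\mathcal L$. Otherwise its cost is at least $\tau^2\lambda^{t/2}/C$.

*Proof.* Let $a,b$ be the inputs of $G$.

*Correct candidate.* By (10), each $G^\dagger X_{ii'}^{kq}G$ is within $O(\varepsilon_t)$ of some $x\otimes\pi_b$ or $\pi_a\otimes x$. The set $\mathcal S$ is $\mathcal L$-invariant, which gives the first claim.

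*Correct pair, wrong gate.* Take $k=c(a)$. By (10) and Lemma 1(a), some $q$ gives $X_{ii'}^{kq}=G(x\otimes\pi_b)G^\dagger+O(\varepsilon_t)$ with $|x|\ge\tau\lambda^{t/2}/C$.

Put $W=V^\dagger G$. The operator $W(x\otimes\pi_b)W^\dagger$ has trace norm $|x|$. By Lemma 1(b), both of its marginals have trace norm at most $(1-\gamma\tau)|x|$. Every element of $\mathcal S$ has a marginal with the same trace norm as itself. The distance to $\mathcal S$ is therefore at least $\gamma\tau|x|/2$.

*Wrong pair.* Since $G$ is good, the gate containing $j$ is neither equal nor linked to one of $g_a,g_b$, say $g_a$. Take $k=c(a)$. By (10), some $X=X_{ij}^{kq}$ satisfies

$$\|X\|_1\ge\|\mathrm{tr}_jX\|_1\ge\tau\lambda^{t/2}/C,\qquad\|\mathrm{tr}_iX\|_1=O(\varepsilon_t).$$

By Lemma 1(a), every $X'\in\mathcal S$ has $\|\mathrm{tr}_i(VX'V^\dagger)\|_1\ge\gamma\|X'\|_1$. Hence $\Delta=\|V^\dagger XV-X'\|_1$ obeys $O(\varepsilon_t)+\Delta\ge\gamma(\|X\|_1-\Delta)$. This gives $\Delta\ge\tau\lambda^{t/2}/C$. ∎

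### 6.3 Circuit Construction from Scratch

We now prove parts 1 and 2 of the theorem. Starting from $H_d=I$, define reduced layers $V_t$ and elements of $\mathcal H$ by

$$H_tU_tH_t^\dagger=V_tH_t',\qquad H_{t-1}=H_t'H_t.\tag{11}$$

The individual $(V_d,\dots,V_{t+1})$ has residual state $H_t\psi_t$. We show by induction that it belongs to generation $t$.

An element of $\mathcal H$ permutes qubits and signed Pauli operators, and it preserves $\mathcal G$ and $\mathcal S$. Lemma 9 therefore applies to $H_t\psi_t$ with last layer $H_tU_tH_t^\dagger$. On the qubits of good gates, exactly the candidates of $V_t$ are accepted. By Lemma 8, the remaining candidates of $V_t$ form a mutation, and its completion is $V_t$.

At $t=1$, the residual state is a product of entangled pairs from $\mathcal G|00\rangle$. Every other pair of qubits is in a product state, at constant distance from this finite set. Selection thus completes a circuit with fidelity 1.

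The population never exceeds

$$P=(n^2|\mathcal G|)^{Bd}=\exp(m^{O(1)})\le2^{\sqrt n}.$$

Each cost requires three-qubit marginals to accuracy $\vartheta_t/C$ and a grid search in six dimensions.

From copies, this takes time $\mathrm{poly}(n)2^{O(d)}$ per individual. The final fidelities are estimated to within $\xi/2$ by applying each inverse circuit and measuring, with $\mathrm{poly}(1/\xi)\log(nP)$ repetitions each. This proves part 1.

From the state vector, each individual takes $\mathrm{poly}(n)2^n$ operations and the final fidelities are compared exactly. This proves part 2. ∎

### 6.4 Circuit Optimization

We next prove part 3. There are $Z=(n-1)!!\,(|\mathcal G|/|\mathcal L|)^{n/2}$ reduced layers.

In (11), $H_t$ depends only on later layers, and the law of $U_t$ is invariant under conjugation by $\mathcal H$. Hence the list $(V_d,\dots,V_2)$, together with the matching of $H_1U_1H_1^\dagger$, is uniform on $Z^{d-1}(n-1)!!$ values.

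The state-vector algorithm is deterministic and produces at most $P$ such values. On the high-probability event above, the true value is among them. For any fixed state, the probability that it is the target and that this event holds is thus at most

$$\frac{P}{Z^{d-1}(n-1)!!}.\tag{12}$$

Allowing idle qubits raises the number of reduced layers to at most $Z\sum_kn^k/(2k)!\le Ze^{\sqrt n}$. Moving all elements of $\mathcal H$ to the input leaves at most $6^n$ initial states. At most $6^n(Ze^{\sqrt n})^{d-1}$ states therefore have depth below $d$. By (12), the target is one of them with probability at most

$$o(1)+\frac{6^ne^{d\sqrt n}P}{(n-1)!!}=o(1).\qquad∎$$

Consequently, any circuit with $s$ gates that prepares $\psi$ can be replaced by one of minimum depth in $O(s2^n)+2^{n+O(\sqrt n)}$ operations. One simulates the circuit and applies part 2.

In the basis ID, X, SX, RZ, CX of [1], the output has depth $O(d)$, since each two-qubit gate has a decomposition of bounded length. With angles from any fixed finite set, this basis has $n^{(1/2+o(1))n}$ layers. By (12), exact preparation then needs depth at least $(1-o(1))d$. Among such circuits, the output is optimal up to a constant factor.

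### 6.5 Discussion

One state-vector fidelity evaluation already costs order $2^n$ operations. Our algorithm finds an optimal exact circuit within a factor $2^{O(\sqrt n)}$ of this cost. From copies, it is quasi-polynomial at depth $\log^2n$ and subexponential at depth $n^{c_0}$. It does not refute hardness assumptions against polynomial-time learners, and at small depth the light-cone methods remain faster where they apply.

The guarantees are asymptotic and give no numerical improvement on the 4- and 6-qubit instances of [1]. The target ensemble also differs from theirs, since a bare CX gate violates (A1) and our gate set is finite. Minimality refers to exact preparation, and we make no claim about the depth that can be saved by accepting lower fidelity.

## 7 Conclusion

For random all-to-all targets over an admissible gate set, fidelity 1 and minimum depth can be reached together, from scratch and up to polynomial depth. Three-qubit marginals identify all but $(d\log n)^{O(1)}$ gates per layer, even after the light cones have saturated, and mutation supplies the rest. It remains open whether continuous gate sets can be handled, and whether a local repair step can reduce the running time to $\mathrm{poly}(n)2^{O(d)}$.
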